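\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Unif}{\operatorname{Unif}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\poly}{\operatorname{poly}}

\title{Nonexistence of Equilibria in Colonel Blotto Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the continuous Colonel Blotto game, players split divisible budgets among battlefields, and each battlefield goes to its highest bidder.
Whether the game always has an equilibrium has remained unsettled, as has the question whether the recent approximation scheme for two players extends to three.
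We answer both questions negatively.
For every $k\ge3$, almost all integer budget vectors, and every tie rule that depends on the set of tied players, some $k$-player game with common battlefield values has no $\varepsilon$-Nash equilibrium for some $\varepsilon>0$.
The classical two-player game has no exact equilibrium on an open set of budgets and values.
On the positive side, for any fixed number of players and arbitrary player-specific values, we compute a profile whose regret is within $\varepsilon$ of the least possible, in time $f(\varepsilon)$ times a fixed polynomial in the input length.
\end{abstract}

\section{Introduction}

The Colonel Blotto game was introduced by Borel~\cite{Bor21} and is a standard model of electoral, military, and commercial competition.
Each player has a budget of a divisible resource and spreads it over several battlefields.
A battlefield is awarded to the player who bids the most on it, and tied players share it equally.
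A player's payoff is the total value that it collects.

For two players with common battlefield values, Bichler and Ghosh~\cite{BG26a} recently gave a fully polynomial-time approximation scheme (FPTAS) for Nash equilibria.
They ask whether there is one for more players, even for three players with common values.
We show that there is none, without any complexity assumption, because the approximate equilibria that it would have to return need not exist.

One route to existence is through general theorems for discontinuous games~\cite{DM86,Ren99}.
These are invoked for two-player Blotto in \cite{PRL24} and for multiplayer Blotto in \cite{BEJ21}.
Bichler and Ghosh observe that the hypotheses of these theorems can fail, and note that this does not decide existence itself~\cite[Appendix~C.1]{BG26a}.
Our results show that the conclusion fails in both settings.

Another route is to take limits of discretized games.
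This yields an equilibrium if the division of ties may depend on the entire profile of allocations and is chosen as part of the solution~\cite{SZ90}.
One might hope that a simple rule would also work, such as the customary award of ties to the richer player~\cite{Rob06}.
With three or more players, no rule of this kind guarantees even approximate equilibria.

\subsection{Our results}

We normalize each player's values to sum to one.
In an $\varepsilon$-Nash equilibrium, no feasible deviation raises a player's expected payoff by more than $\varepsilon$.

\paragraph{No approximate equilibrium with three or more players.}
Three players with budgets $3,2,1$ and four battlefields with common values proportional to
\[
    2^{42},\quad 2^{18},\quad 2^{6},\quad 1
\]
have no $2^{-45}$-Nash equilibrium.
These budgets are not special.
For every $k\ge3$, any $k$ distinct rational budgets within a factor of two of each other admit common values with no $\varepsilon$-Nash equilibrium for some $\varepsilon>0$.
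The same holds for a $1-o(1)$ fraction of the budget vectors in $\{1,\ldots,N\}^k$, under every tie rule that depends on the set of tied players (Theorem~\ref{thm:main}).
These games do not even have approximate coarse correlated equilibria.
Thus no sequence of play can make every player's average regret vanish.
The values in our examples differ widely in magnitude, and $\varepsilon$ depends on the budgets and the rule.

\paragraph{No exact equilibrium with two players.}
Two players with common values always have approximate equilibria~\cite{BG26a}, but they need not have an exact one.
With $n\ge3$ equally valued battlefields and budgets $1$ and $b$, there is no Nash equilibrium whenever
\[
    \frac1{n-1}\le b<\frac2n .
\]
Budgets $2$ and $1$ on three equal battlefields give an example.
The failure extends to an open set of budgets and unequal values (Theorem~\ref{thm:two}).
The upper endpoint is sharp, since equilibria exist for $2/n\le b\le1$~\cite{Rob06,PRL24}.

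\paragraph{An approximation scheme for the least regret.}
When equilibria may be absent, an algorithm can still look for the most stable profile.
For any fixed number of players and arbitrary player-specific values, we compute a profile whose regret is within $\varepsilon$ of the infimum over all profiles (Theorem~\ref{thm:scheme}).
The time is $2^{\poly(1/\varepsilon)}\poly(L)$, where $L$ is the input length.
In particular, the algorithm finds an $\varepsilon$-Nash equilibrium in every game that has arbitrarily accurate ones.
If deviations must leave a fraction $\delta>0$ of the budget unspent, it always achieves regret at most $\varepsilon$, and its time is polynomial in $\log(1/\delta)$.
With common values, this last guarantee holds for any number of players (Corollary~\ref{cor:slack}).

\subsection{Further related work}

The closest nonexistence result is the game without a value of Sion and Wolfe~\cite{SW57}.
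It can be read as a two-battlefield Blotto game in which one player has a head start.
Our games have no head starts, and their players differ only in their budgets.

Gross and Wagner~\cite{GW50} and Roberson~\cite{Rob06} solve important families of two-player games.
Roberson's solution covers the range of $b$ above when ties go to the richer player, and our two-player proof uses a weighted version of his marginals.
Kovenock and Roberson~\cite{KR21} point out that the tie rule matters in such ranges.
Theorem~\ref{thm:two} proves that equal sharing leaves no equilibrium there at all.
For more players, equilibria are known in families of games with equal budgets~\cite{BEJ21}.
They also exist in the General Lotto relaxation, where budgets bind only in expectation~\cite{LNS24}.

Discrete Blotto games are finite, so they always have equilibria.
Computing them is PPAD-hard in several settings~\cite{BG26c,PK26,BG26b}.
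For discrete games with unary budgets and a fixed number of players, \cite{BG26b} gives an approximation scheme with running time $L^{O(1/\varepsilon^2)}$.
From that work we take the sampling argument, which builds on~\cite{LMM03}, the use of prices to bound deviations on low-value battlefields, and the treatment of players with small budgets.
The separation of high and low values also appears in~\cite{BBD19}.
From \cite{BG26a} we take the test for affordable deviations and the idea of representative battlefields.
Our scheme handles continuous bids and binary budgets, does not assume that an equilibrium exists, and has an exponent of $L$ independent of $\varepsilon$.

\section{Model and preliminaries}

There are $k\ge2$ players and $n$ battlefields, and we write $[n]=\{1,\ldots,n\}$.
Player $i$ has a budget $b_i>0$ and chooses an allocation $x_i\in\mathcal X(b_i)$, where
\[
    \mathcal X(c)=\Bigl\{z\in\R_{\ge0}^n:\sum_j z_j\le c\Bigr\}.
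\]
We call $x_{ij}$ its \emph{bid} on battlefield $j$.
Its values $v_{ij}\ge0$ satisfy $\sum_jv_{ij}=1$.
The values are \emph{common} if $v_{ij}=v_j$ for all $i$.

A \emph{tie rule} assigns to each nonempty set $S\subseteq[k]$ nonnegative shares for the members of $S$ that sum to one.
On every battlefield, the highest bidders receive the shares assigned to their set, and all other players receive zero.
The payoff $u_i(x)$ is the sum of player $i$'s shares weighted by its values.
The \emph{uniform} rule gives each member of $S$ the share $1/|S|$, and we use it unless we say otherwise.
A rule may be chosen after the budgets are known, so awarding ties to the richest tied player is also a tie rule.

\paragraph{Equilibrium and regret.}
For a probability distribution $\mu$ on profiles of allocations, define
\begin{equation}
    \Reg(\mu)=\max_{i\in[k]}\ \sup_{z\in\mathcal X(b_i)}
    \E_{x\sim\mu}\bigl[u_i(z,x_{-i})-u_i(x)\bigr].
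    \label{eq:regret}
\end{equation}
If $\Reg(\mu)\le\varepsilon$, then $\mu$ is an \emph{$\varepsilon$-coarse correlated equilibrium}.
A \emph{mixed profile} is a distribution under which the players' allocations are independent.
An \emph{$\varepsilon$-Nash equilibrium} is a mixed profile with regret at most $\varepsilon$, and $\varepsilon=0$ gives a Nash equilibrium.

\paragraph{Input and output.}
All numerical inputs are rational and written in binary, with total length $L$.
Running times count bit operations.
A mixed profile is \emph{$K$-uniform} if each player chooses uniformly from a list of $K$ allocations, with repetitions allowed.
Our algorithm returns such lists explicitly.

\section{Technical overview}

\subsection{From Euclid's algorithm to a race}

Consider players $A,B,C$ with budgets $3,2,1$ and four battlefields of rapidly decreasing value.
Player $A$ can guarantee the first battlefield, so the others earn little by comparison.
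Then $A$ must almost always bid \emph{strictly} more than $2$ there, since otherwise $B$ would gain by bidding its whole budget and taking at least half.
This leaves $A$ strictly less than $1$.
By the same reasoning, $B$ takes the second battlefield, must bid strictly more than $C$'s budget, and is left with strictly less than $1$.
Player $C$ then spends its budget on the third battlefield.

On the fourth battlefield, $A$ and $B$ can each bid any amount below $1$, but neither can bid $1$.
Against any distribution of the rival's bid, a bid close enough to $1$ almost always wins.
Both players can therefore obtain almost all of this battlefield by deviating, although there is only one such battlefield to divide.
We call this situation a \emph{race}.

For general budgets, each step subtracts the second largest remaining budget from the largest.
This is Brun's extension of Euclid's algorithm to several numbers~\cite{Bru57}.
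We also record whether each player can attain its remaining budget or only approach it.
For integer budgets, a race is inevitable once at most one player can attain it.
Ergodicity of Brun's algorithm shows that this happens for almost all budgets.

The main difficulty is that a player may occasionally abandon a valuable battlefield and bring a large budget to the later ones.
We bound the probability of these events by adding up all players' deviation payoffs and using the fact that the game is constant-sum.

\subsection{Computing the least regret}

Sampling reduces each strategy to a bounded number of allocations.
If the number of battlefields is also bounded, we can enumerate the orders of all bids and find the bid amounts by linear programming.
It remains to replace the low-value battlefields by a bounded number of representatives.
We cannot round bids for this purpose, because an arbitrarily small change can create or remove a race.
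Instead, we describe the contribution of these battlefields by a bounded number of sums, covering spending, payoffs, and dual bounds on deviations.
Carath\'eodory's theorem expresses all these sums using a few battlefields, whose bids can then be copied at other scales.

\section{Games with no approximate equilibrium}

\begin{theorem}
\label{thm:main}
Let $k\ge3$.
In each of the following cases, there are positive rational common values and an $\varepsilon>0$ for which the $k$-player game has no $\varepsilon$-coarse correlated equilibrium, and hence no $\varepsilon$-Nash equilibrium.
\begin{enumerate}
    \item The tie rule is uniform, and the budgets are rational with $0<b_i-b_{i+1}\le b_k$ for all $i<k$.
    \item The tie rule is arbitrary, and the budget vector belongs to a set $\mathcal B_k$ of integer vectors that does not depend on the rule and satisfies $|\mathcal B_k\cap[N]^k|/N^k\to1$ as $N\to\infty$.
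\end{enumerate}
\end{theorem}

We first define a procedure on the budgets.
We then show that it yields a game without approximate equilibria whenever it ends in a race, and finally that it does so in both cases.

\subsection{The covering procedure}

Fix a tie rule, and choose an integer $M\ge1$ such that every positive share in a two-player tie is at least $1/M$.
The procedure keeps an interval $I_i$ for each player.
This interval is either \emph{closed}, of the form $[0,r_i]$ with $r_i\ge0$, or \emph{open}, of the form $[0,r_i)$ with $r_i>0$.
Such intervals are totally ordered by inclusion.
Initially $I_i=[0,b_i]$.

Suppose that the interval of one player $h$, the \emph{holder}, strictly contains every other interval.
Let the \emph{challenger} $g$ have a largest interval among the other players, and put $c=r_g$.
Suppose also that no player besides $h$ and $g$ has $c$ in its interval.
Under these two conditions the procedure performs a round, and otherwise it stops.

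In this round, every bid $x>c$ is a \emph{cover}.
The bid $c$ is also a cover if $c\notin I_g$, or if $g$ receives nothing in a tie with $h$ alone.
Thus a cover by $h$ wins the whole battlefield whenever the other players bid within their intervals.
The round replaces $I_h$ by
\begin{equation}
    \{z\ge0: z+x\in I_h\text{ for some cover }x\}
    =\begin{cases}
        [0,r_h-c],&\text{if $I_h$ is closed and $c$ is a cover},\\
        [0,r_h-c),&\text{otherwise},
    \end{cases}
    \label{eq:update}
\end{equation}
and leaves the other intervals unchanged.
In the second case $I_h$ is open or $I_g$ is closed, so $I_h\supsetneq I_g$ gives $r_h>c$.
Hence all intervals remain nonempty.
An open interval remains open.

The procedure \emph{ends in a race} if it stops in a state where two players have the same largest interval and this interval is open.
For budgets $3,2,1$ and the uniform rule, it runs as follows.
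\[
\begin{array}{c|ccc}
\text{rounds completed}&I_1&I_2&I_3\\\hline
0&[0,3]&[0,2]&[0,1]\\
1&[0,1)&[0,2]&[0,1]\\
2&[0,1)&[0,1)&[0,1]\\
3&[0,1)&[0,1)&[0,0]
\end{array}
\]

We associate battlefield $t$ with round $t$.
Let $h_t$ be the holder in that round, and let $I_i^t$ be player $i$'s interval after $t$ rounds.
The next lemma explains what these intervals measure.

\begin{lemma}
\label{lem:residual}
Suppose the procedure performs at least $t$ rounds and there are more than $t$ battlefields.
Consider the allocations of player $i$ that bid a cover on every battlefield $s\le t$ with $h_s=i$.
In each of them, the total bid on the battlefields after $t$ lies in $I_i^t$.
Conversely, for each $z\in I_i^t$, one of them bids $z$ on battlefield $t+1$.
\end{lemma}

\begin{proof}
Both statements hold for $t=0$, and we proceed by induction.
If $h_t\ne i$, the interval is unchanged.
Dropping the bid on battlefield $t$ keeps the remaining total in this interval, and a bid $z$ on battlefield $t$ can be moved to battlefield $t+1$.
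If $h_t=i$, the first statement follows from \eqref{eq:update}.
For the second, choose a cover $x$ with $z+x\in I_i^{t-1}$.
By induction, a suitable allocation bids $z+x$ on battlefield $t$, and we may set its later bids to zero.
Now move $z$ to battlefield $t+1$.
\end{proof}

\subsection{From a race to a lower bound on regret}

\begin{proposition}
\label{prop:race}
Suppose the procedure ends in a race after $n-1$ rounds.
Define
\[
    v_n=1,\qquad v_t=8nM\,v_{t+1}^2\quad(1\le t<n),\qquad V=\sum_{t=1}^nv_t.
\]
In the game with common values $v_t/V$, every distribution on profiles has regret at least $1/(2kV)$.
\end{proposition}

\begin{proof}
The initial intervals are closed, so $n\ge2$.
We use the unnormalized values $v_t$, for which the payoffs always sum to $V$.
Suppose that a distribution $\mu$ has regret $\varepsilon<1/(2k)$ in these units.

For $0\le t<n$, let $G_t$ be the event that $h_s$ bids a cover on battlefield $s$ for every $s\le t$.
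Put
\[
    \delta_t=1-\mu(G_t),\qquad E_t=\sum_{s=1}^tv_s\delta_{s-1}.
\]
The events $G_t$ decrease, and $\delta_0=E_0=0$.
On $G_{t-1}$, every player $i$ bids within $I_i^{t-1}$ on battlefield $t$, by Lemma~\ref{lem:residual}.

\emph{Adding the deviation payoffs.}
Fix $t\in[n]$.
Let $w_{it}$ be the supremum, over $z\in I_i^{t-1}$, of player $i$'s expected share of battlefield $t$ when it bids $z$ and the others follow $\mu$.
By Lemma~\ref{lem:residual}, player $i$ can combine any such bid with covers on all battlefields $s<t$ for which it is the holder.
Its cover on $s$ wins that battlefield on $G_{s-1}$.
The supremum of its deviation payoffs is therefore at least
\[
    v_tw_{it}+\sum_{s<t:\,h_s=i}v_s(1-\delta_{s-1}).
\]
These $k$ suprema sum to at most $V+k\varepsilon$.
Since each battlefield $s<t$ has one holder, we obtain
\begin{equation}
    v_t\sum_{i=1}^kw_{it}\le\sum_{s\ge t}v_s+E_{t-1}+k\varepsilon.
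    \label{eq:sum}
\end{equation}

\emph{Holders almost always cover.}
We show by induction that
\begin{equation}
    \delta_t\le\frac1{2n\,v_{t+1}}\qquad(0\le t<n).
    \label{eq:delta}
\end{equation}
Let $1\le t<n$, and assume the bound for smaller indices.
Then $E_t\le t/(2n)<1/2$.
Let $h,g,c$ be as in round $t$.
The interval $I_h^{t-1}$ contains a cover, so $w_{ht}\ge1-\delta_{t-1}$.

On the event $G_{t-1}\setminus G_t$, the holder's bid on battlefield $t$ is not a cover, and every player besides $h$ and $g$ bids less than $c$.
Suppose first that $c\in I_g^{t-1}$.
On this event, a bid of $c$ by $g$ either wins outright or ties with $h$ alone.
In the latter case $c$ is not a cover, so $g$ receives at least $1/M$.
If instead $I_g^{t-1}=[0,c)$, then $c$ is a cover and all bids are less than $c$ on this event.
As $z$ increases to $c$, the probability that the event occurs and $z$ fails to win outright tends to zero.
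In both cases,
\[
    w_{gt}\ge(\delta_t-\delta_{t-1})/M.
\]
Substituting the bounds for $h$ and $g$ into \eqref{eq:sum} gives
\[
    \frac{v_t(\delta_t-\delta_{t-1})}{M}
    \le\sum_{s>t}v_s+E_t+k\varepsilon
    \le2v_{t+1}+1\le3v_{t+1}.
\]
Consequently,
\[
    \delta_t\le\frac1{2n\,v_t}+\frac{3Mv_{t+1}}{v_t}
    \le\frac{4Mv_{t+1}}{v_t}=\frac1{2n\,v_{t+1}},
\]
which proves \eqref{eq:delta}.

\emph{The last battlefield.}
After $n-1$ rounds, two players have the same interval $[0,r)$, and it contains all other intervals.
On $G_{n-1}$, every bid on battlefield $n$ is less than $r$.
Letting $z$ increase to $r$ shows that both players have $w_{in}\ge1-\delta_{n-1}$.
By \eqref{eq:delta} and $\delta_0=0$, we have $E_{n-1}\le(n-2)/(2n)$.
Now \eqref{eq:sum} with $t=n$ gives
\[
    1\le2\delta_{n-1}+E_{n-1}+k\varepsilon
    \le\frac2{2n}+\frac{n-2}{2n}+k\varepsilon<1,
\]
a contradiction.
\end{proof}

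For budgets $3,2,1$ and the uniform rule, we have $n=4$ and $M=2$.
The values are $2^{42},2^{18},2^6,1$, and $1/(6V)>2^{-45}$.
This proves the claim in the introduction.

\subsection{Almost all budgets lead to a race}

\begin{lemma}
\label{lem:oneclosed}
Suppose $k\ge3$ and the budgets are integers.
If the procedure reaches a state with at most one closed interval, then it ends in a race.
\end{lemma}

\begin{proof}
From this state on, at most one interval is closed and at least two are open.
Among the players other than a holder, only a closed interval can contain $c$, and it is then the challenger's interval.
Hence the procedure continues exactly when the largest interval is unique.
Every open interval has an integer right endpoint of at least one, so $c\ge1$ in every round.
The sum of the right endpoints falls by $c$, and the procedure must stop.
Two players then share the largest interval.
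They cannot both have closed intervals, so this interval is open.
\end{proof}

While the right endpoints are distinct, each round subtracts the second largest from the largest, whatever the tie rule.
Call this operation a \emph{Brun step}.
Write the endpoints in decreasing order and scale them to $(1,y_1,\ldots,y_{k-1})$.
The consecutive steps with the same holder, followed by sorting and rescaling, give the Brun map
\[
    T(y)=\text{the decreasing rearrangement of }
    \left(\frac1{y_1}-\Bigl\lfloor\frac1{y_1}\Bigr\rfloor,\ \frac{y_2}{y_1},\ \ldots,\ \frac{y_{k-1}}{y_1}\right).
\]
On the simplex $1>y_1>\cdots>y_{k-1}>0$, this map has an ergodic invariant probability measure equivalent to Lebesgue measure~\cite{Sch00}.
In particular, almost every orbit enters any given nonempty open subset of the simplex.

Let $U$ be the set of positive vectors in $\R^k$ from which some finite sequence of Brun steps has the following two properties.
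The coordinates are pairwise distinct throughout.
For every ordered pair $(i,j)$ with $i\ne j$, some step subtracts coordinate $j$ from coordinate $i$.

\begin{lemma}
\label{lem:density}
We have $|U\cap[N]^k|/N^k\to1$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Each finite sequence of steps with distinct coordinates is specified by strict homogeneous linear inequalities.
Thus $U$ is open and invariant under positive scaling.
It is also invariant under permutations of the coordinates.

To see that $U$ is nonempty, start from a positive vector with rationally independent coordinates and run steps backward.
For any index $h$, adding the largest other coordinate to coordinate $h$ reverses a Brun step, makes coordinate $h$ the largest, and preserves rational independence.
Doing this for $h=j$ and then for $h=i$ produces a vector whose next step subtracts coordinate $j$ from coordinate $i$.
Repeating this for every ordered pair produces a vector in $U$.

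By ergodicity, the Brun steps from almost every positive vector eventually reach $U$.
Almost every vector also has rationally independent coordinates, which stay positive and distinct under all steps.
A vector with both properties itself belongs to $U$.
Hence $U\cap(0,1)^k$ is an open set of measure one.
It contains finite unions of disjoint boxes with volume arbitrarily close to one.
Counting the points $b/N$ with $b\in[N]^k$ in these boxes proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scaling all budgets by the same factor does not change the game, so assume they are integers.
By Proposition~\ref{prop:race} and Lemma~\ref{lem:oneclosed}, it suffices to reach a state with at most one closed interval.

In the first case, round $t\le k-1$ has holder $t$ and challenger $t+1$.
Indeed, by induction each earlier holder $s$ has the interval $[0,b_s-b_{s+1})\subseteq[0,b_k)$, while players $t,\ldots,k$ still have their initial intervals.
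The challenger's interval is closed and its share of a tie is positive, so the holder's interval becomes $[0,b_t-b_{t+1})$.
After $k-1$ rounds, only player $k$ has a closed interval.

In the second case, let $\mathcal B_k=U\cap\mathbb Z^k$, which has density one by Lemma~\ref{lem:density}.
For $b\in\mathcal B_k$, the procedure follows the steps in the definition of $U$.
Take any two players.
At least one of them, say $j$, receives a positive share in a tie with the other player $i$.
Some round has holder $i$ and challenger $j$.
If both intervals are closed before that round, then $I_i$ is open after it.
Since this applies to every pair, at most one closed interval remains after these steps.
\end{proof}

\section{Two-player games with no exact equilibrium}

With two players, the need to strictly exceed the opponent's budget does not prevent approximate equilibria.
It can still prevent an optimal strategy from being attained.
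In this section player $A$ has budget $a$, player $B$ has budget $1$, and ties are shared equally.

\begin{theorem}
\label{thm:two}
Let $v_1,\ldots,v_n$ be positive common values, and put $H=\sum_j1/v_j$.
If
\[
    1\le n-a<\frac H2\min_jv_j,
\]
then the game has no Nash equilibrium.
For equal values, this condition is $n/2<a\le n-1$.
\end{theorem}

We use the following known coupling result~\cite{WW16,PRL24}, for which \cite[Section~4]{BG26a} gives an explicit construction.
If $p_1,\ldots,p_n\in[0,1]$ sum to $2S$ and $S\ge1$, then there are random variables
\begin{equation}
    Z_j\sim(1-p_j)\delta_0+p_j\Unif[0,1]
    \qquad\text{with}\qquad\sum_jZ_j=S,
    \label{eq:coupling}
\end{equation}
where $\delta_0$ here denotes the point mass at zero.

\begin{proof}
Put $D=n-a$, $\lambda=2/H$, and $q_j=\lambda/v_j$.
Then $\sum_jq_j=2$ and $q_j\le Dq_j<1$.
We first show that $B$ can guarantee $\lambda D$, and that $A$ can hold $B$ arbitrarily close to this payoff.

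Applying \eqref{eq:coupling} with $p_j=q_j$ and $S=1$ gives a strategy $Q$ for $B$.
Against $Q$, a bid $x_j>0$ earns $v_j-\lambda+\lambda\min\{x_j,1\}$.
A zero bid earns $(v_j-\lambda)/2<v_j-\lambda$.
Thus every allocation $x$ of $A$ satisfies
\begin{equation}
    u_A(x,Q)\le1-n\lambda+\lambda a=1-\lambda D,
    \label{eq:Abound}
\end{equation}
and equality requires $0<x_j\le1$ for all $j$.

For $D'$ slightly greater than $D$, apply \eqref{eq:coupling} with $p_j=D'q_j$ and $S=D'$.
Let $A$ bid $\kappa(1-Z_j)$ on battlefield $j$, where $\kappa=a/(n-D')>1$.
These bids sum to $a$.
Against them, a bid $y_j\le1$ earns $v_jD'q_jy_j/\kappa\le\lambda D'y_j$.
Hence $A$ can hold $B$ to $\lambda D'$.

Suppose that a Nash equilibrium exists, and let $P$ be $A$'s strategy in it.
Since the game is constant-sum, $B$'s equilibrium payoff is at most $\lambda D'$ for every such $D'$.
As $B$ plays a best response,
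\begin{equation}
    u_B(P,y)\le\lambda D\qquad\text{for all }y\in\mathcal X(1).
    \label{eq:Bbound}
\end{equation}
Together, \eqref{eq:Abound} and \eqref{eq:Bbound} give $u_B(P,Q)=\lambda D$.
Therefore an allocation $X\sim P$ has $0<X_j\le1$ for all $j$ almost surely, and \eqref{eq:Bbound} is an equality for $Q$-almost every $y$.

Let $m=\Prob(X_1=1)$.
Applying \eqref{eq:Bbound} to $y=(1,0,\ldots,0)$ gives $v_1(1-m/2)\le\lambda D<v_1$, so $m>0$.
For $0<\eta<1$, every $y\in\mathcal X(1)$ with $1-\eta<y_1<1$ now satisfies
\[
    u_B(P,y)\le v_1(1-m)+\sum_{j>1}v_j\Prob(X_j\le\eta)
    \le\lambda D-\frac{v_1m}2+\sum_{j>1}v_j\Prob(X_j\le\eta).
\]
The last sum tends to zero with $\eta$, because the bids $X_j$ are positive.
For small $\eta$, inequality \eqref{eq:Bbound} is thus strict on a set of $Q$-probability $q_1\eta>0$, a contradiction.
\end{proof}

\section{An approximation scheme for the least regret}

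We now allow player-specific values and use the uniform rule.
We also let the input specify \emph{deviation budgets} $0<c_i\le b_i$, and take the supremum in \eqref{eq:regret} over $\mathcal X(c_i)$.
The ordinary regret is the case $c_i=b_i$.
Let $\rho$ be the infimum of the regret over all mixed profiles.

\begin{theorem}
\label{thm:scheme}
Given a game and $0<\varepsilon<1$, a deterministic algorithm computes a number within $\varepsilon$ of $\rho$ and an $O(k^4/\varepsilon^2)$-uniform profile with regret at most $\rho+\varepsilon$.
Its running time is $2^{(k/\varepsilon)^{O(k)}}\poly(L)$.
With common values, the time is $2^{\poly(k/\varepsilon)}\poly(L)$.
\end{theorem}

The proof uses the parameters
\[
\begin{gathered}
    \eta=\varepsilon/8,\qquad K=\lceil9k^4/\eta^2\rceil,\qquad N=\lceil k/\eta\rceil,\qquad C=(N+1)^k,\\
    D=C+kK+k(\lceil1/\eta\rceil+4),\qquad \theta=\eta/(2D+1).
\end{gathered}
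\]
For common values we take $C=1$ instead.
In the lemmas below, each player's values need only sum to at most one.

\subsection{Small supports and small games}

\begin{lemma}
\label{lem:sample}
For every mixed profile $\mu$, some $K$-uniform profile has regret at most $\Reg(\mu)+\eta$.
\end{lemma}

\begin{proof}
Draw $K$ independent allocations from each player's strategy.
Let $\Delta_{lj}$ be the largest difference between the empirical and true distribution functions of player $l$'s bid on battlefield $j$.
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90} states that $\Prob(\Delta_{lj}>s)\le2e^{-2Ks^2}$, so $\E\Delta_{lj}\le\sqrt{\pi/(2K)}$.

A player's share is a monotone $[0,1]$-valued function of each single bid, and is therefore a mixture of indicators of half-lines.
Replacing the distribution of player $l$'s bid changes any expected share of battlefield $j$ by at most $\Delta_{lj}$.
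Replacing the strategies one at a time changes player $i$'s payoff, and each of its deviation payoffs, by at most $\sum_{j,l}v_{ij}\Delta_{lj}$.
The regret thus rises by at most $2\sum_{i,j,l}v_{ij}\Delta_{lj}$.
The expectation of this quantity is at most $3k^2/\sqrt K\le\eta$.
\end{proof}

For a $K$-uniform profile, the \emph{thresholds} on a battlefield are zero and the $kK$ listed bids there.

\begin{lemma}
\label{lem:small}
With $n$ battlefields, a $K$-uniform profile of minimum regret can be computed, together with its regret, in time $2^{O(nkK\log(kK))}\poly(L)$.
\end{lemma}

\begin{proof}
Enumerate the weak orders of the thresholds on all battlefields.
These orders determine the players' expected payoffs.
On each battlefield, a deviation either equals a threshold or exceeds it without reaching a larger one.
The tuple of these choices determines the deviation's payoff.
As in \cite[Lemma~5.4]{BG26a}, a tuple with thresholds $t_1,\ldots,t_n$ is affordable for player $i$ exactly when $\sum_jt_j\le c_i$, with strict inequality if some threshold is to be exceeded.
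Indeed, any positive slack pays for all the required increments.

For fixed orders, the regret is therefore one of at most $k(2kK+2)^n$ known payoff differences.
It is at most a given number exactly when every tuple with a larger gain is unaffordable.
This condition, the budgets, and the orders form a system of strict and weak linear inequalities in the $nkK$ bids.
We decide its feasibility by a linear program that maximizes a common margin, capped at one, for the strict inequalities.
Trying all orders and all payoff differences gives the minimum, with bids of encoding length polynomial in $nkK$ and $L$.
\end{proof}

\subsection{Reducing the number of battlefields}

Give battlefield $j$ the \emph{weight} $s_j=\max_iv_{ij}$, and discard battlefields of weight zero.
The weights sum to at most $k$.
Call $j$ \emph{heavy} if $s_j>\theta$ and \emph{light} otherwise.
On each light battlefield, decrease the values so that each ratio $v_{ij}/s_j$ is rounded down to a multiple of $1/N$.
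This lowers every payoff by an amount in $[0,\eta]$, so it changes the regret of any profile by at most $\eta$.

The vector of rounded ratios is the \emph{class} of the light battlefield.
There are at most $C$ classes.
Call two such games \emph{similar} if they have the same budgets, deviation budgets, and heavy battlefields, and the same total weight in each class.

\begin{lemma}
\label{lem:transfer}
A $K$-uniform profile in one of two similar games can be converted into a $K$-uniform profile in the other, increasing the regret by at most $2\eta$.
The time is polynomial in $D$ and the encoding lengths of the games and the profile.
\end{lemma}

\begin{proof}
We keep all bids on heavy battlefields.
Below, $j$ ranges over the light battlefields of the first game.

\emph{Bounding deviations by a few prices.}
Let $q_{ij}(t)$ be player $i$'s expected payoff on battlefield $j$ from bidding $t$, and let $q_{ij}(t+)$ be its right limit.
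For a price $\lambda\ge0$, define
\[
    g_{ij}(\lambda)=\max_{t\text{ a threshold on }j}\{q_{ij}(t+)-\lambda t\},
    \qquad G_i(\lambda)=\sum_jg_{ij}(\lambda).
\]
Then $0\le g_{ij}(\lambda)\le v_{ij}$, and $q_{ij}(t)\le\lambda t+g_{ij}(\lambda)$ for every $t\ge0$.
Let $W_i(\beta)$ be player $i$'s supremum payoff on the light battlefields with budget $\beta$.
We claim that
\begin{equation}
    \min_{\lambda\ge0}\{\lambda\beta+G_i(\lambda)\}\le W_i(\beta)+\theta
    \qquad(\beta>0).
    \label{eq:dual}
\end{equation}
By linear programming duality, the left side is the maximum of $\sum_j\E q_{ij}(t_j+)$ over random thresholds $t_j$ with $\sum_j\E t_j\le\beta$.
A basic optimal solution randomizes on at most one battlefield.
Taking the smaller threshold there loses at most $\theta$.
Apply this with a budget $\beta'<\beta$, and use the slack to exceed every selected threshold.
The left side of \eqref{eq:dual} is piecewise linear and continuous in $\beta$, so letting $\beta'$ increase to $\beta$ proves the claim.

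The function $G_i$ is continuous, nonincreasing, and piecewise linear, with values in $[0,1]$.
Let $\Lambda_i$ contain zero and, for each multiple of $\eta$ in the range of $G_i$, the least price attaining it.
Then $|\Lambda_i|\le\lceil1/\eta\rceil+2$.
Any price can be lowered to one in $\Lambda_i$ while raising $G_i$ by at most $\eta$.
Hence
\begin{equation}
    \min_{\lambda\in\Lambda_i}\{\lambda\beta+G_i(\lambda)\}\le W_i(\beta)+\theta+\eta
    \qquad(\beta>0).
    \label{eq:prices}
\end{equation}

\emph{Copying a few battlefields.}
Associate with $j$ a nonnegative vector $\Phi_j$ of dimension at most $D$.
It has one coordinate for each class, equal to $s_j$ for the class of $j$ and zero otherwise.
Its other coordinates are the $kK$ bids on $j$, the players' expected payoffs on $j$, the numbers $q_{ij}(0)$, and the numbers $g_{ij}(\lambda)$ for $\lambda\in\Lambda_i$.
By Carath\'eodory's theorem for cones, there are a set $J$ of at most $D$ battlefields and coefficients $\omega_j\ge0$ such that
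\[
    \sum_j\Phi_j=\sum_{j\in J}\omega_j\Phi_j .
\]
We find them as a basic feasible solution of this system.

For each $j\in J$ in turn, assign to $j$ unassigned light battlefields of the second game from the same class.
Stop when none remain or when the next would take the assigned weight above $\omega_js_j$.
On an assigned battlefield of weight $s'$, use the bids on $j$ multiplied by $s'/s_j$.
Since bids and values are scaled together, its vector is $(s'/s_j)\Phi_j$.
Everyone bids zero on the battlefields left unassigned.

The vectors of the assigned battlefields sum to $\sum_{j\in J}\omega'_j\Phi_j$, where $0\le\omega'_j\le\omega_j$.
Because the class weights agree, the unassigned weight equals $\sum_{j\in J}(\omega_j-\omega'_j)s_j$.
In a class with no unassigned battlefield, these terms vanish.
In any other class, each is less than $\theta$.
The unassigned weight is therefore at most $D\theta$.

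\emph{Comparing regrets.}
No allocation spends more than before, so the new profile is feasible.
Each player's expected payoff falls by at most $D\theta$.
Now consider a deviation by player $i$ that spends $\beta$ on the new light battlefields.
If $\beta>0$, it earns at most $\lambda\beta+G_i(\lambda)+D\theta$ there for every $\lambda\in\Lambda_i$.
By \eqref{eq:prices}, it earns at most $W_i(\beta)+\eta+(D+1)\theta$.
If $\beta=0$, the coordinates $q_{ij}(0)$ give the bound $W_i(0)+D\theta$.
Its bids on heavy battlefields earn the same in both games.
The regret thus rises by at most $\eta+(2D+1)\theta=2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Round the values as above.
Replace each class of total weight $m>0$ by $\lceil m/\theta\rceil$ battlefields of equal weight.
This gives a similar game with at most $k/\theta+C$ battlefields.
Use Lemma~\ref{lem:small} to find its best $K$-uniform profile, with regret $\rho'$.
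Convert this profile back by Lemma~\ref{lem:transfer}, and return it together with $\rho'$.

Some profile of the original game has regret at most $\rho+\eta$.
Rounding the values, sampling, and converting to the small game show that $\rho'\le\rho+5\eta$.
Converting back and restoring the values add at most $3\eta$.
The output therefore has regret at most $\rho'+3\eta\le\rho+\varepsilon$, which also shows $\rho'\ge\rho-3\eta$.
The quantities $K$, $D$, and $k/\theta+C$ are at most $(k/\varepsilon)^{O(k)}$, and are polynomial in $k/\varepsilon$ when $C=1$.
This gives both running times.
\end{proof}

\subsection{Deviations with slightly smaller budgets}

The games in Theorem~\ref{thm:main} are unstable only against deviations that use almost the entire budget.

\begin{corollary}
\label{cor:slack}
Let $c_i=(1-\delta)b_i$ for a rational $0<\delta<1$ given in binary.
Then the algorithm of Theorem~\ref{thm:scheme} always returns a profile with regret at most $\varepsilon$.
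With common values, such a profile can be computed in time $2^{\poly(1/\varepsilon)}\poly(L)$ for any number of players.
\end{corollary}

\begin{proof}
Restrict bids to multiples of $\delta\min_ib_i/n$, and take a Nash equilibrium of this finite game.
Rounding a deviation in $\mathcal X(c_i)$ up to the grid keeps it within the budget $b_i$ and does not lower its payoff.
Hence $\rho\le0$, which proves the first statement.

For the second, we follow \cite[Lemma~3.3]{BG26b}.
Put $k_0=\lceil2/\varepsilon\rceil$ and assume $k>k_0$.
Keep the $k_0$ richest players active, and let the others bid zero everywhere.
These zero bids affect only the shares on battlefields where everyone bids zero.
Shares remain monotone and determined by the order of the thresholds, so all the preceding arguments apply to the active players.
Compute a profile in which each of them gains at most $\varepsilon/2$ by deviating.

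Some active player earns at most $1/k_0\le\varepsilon/2$.
It can copy any deviation of an inactive player.
It then faces the bids that the inactive player would face, except that its own former bids are replaced by zeros.
Its payoff is therefore at least that of the inactive deviator, who consequently earns at most $\varepsilon$.
\end{proof}

\section{Conclusion}

The continuous Colonel Blotto game need not have an exact equilibrium with two players, or an approximate one with three.
The guarantee of the two-player FPTAS therefore cannot extend to more players, although the least regret can still be approximated for any fixed number of them.

Our results do not settle the case of two players with player-specific values.
There we know neither whether approximate equilibria always exist nor whether an FPTAS is possible.
Our multiplayer examples also rely on the termination of Euclid's algorithm.
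It would be interesting to know whether rationally independent budgets always admit approximate equilibria.

\end{document}
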